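# The macroscopic spectrum of a nilmanifold: a proof by min–max

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernicos determined the asymptotics of the Dirichlet eigenvalues of large balls in the universal cover of a Riemannian nilmanifold, and proved a sharp upper bound for the first limit eigenvalue. We give a short proof in full generality. Two explicit linear maps carry test functions between the periodic problem and the limit problem, and the min–max principle gives the convergence.

## 1. The theorem

Let $G$ be a simply connected nilpotent Lie group and $\Gamma$ a lattice. Let $g$ be any smooth Riemannian metric on $M=\Gamma\backslash G$, lifted to $G$. *Periodic* means invariant under left translation by $\Gamma$.

**The limit group.** Identify $G$ with its Lie algebra $\mathfrak g$ by the exponential map, so that $x^{-1}=-x$. Write $\mathfrak g=V_1\oplus\dots\oplus V_s$, where $V_j$ is a complement of $\mathfrak g^{j+1}$ in the $j$-th term $\mathfrak g^j$ of the lower central series. Let $\delta_t$ act by $t^j$ on $V_j$. By the Campbell–Hausdorff formula, the group law
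$$x*_\varepsilon y=\delta_\varepsilon(\delta_{1/\varepsilon}x\cdot\delta_{1/\varepsilon}y)$$
is polynomial in $(\varepsilon,x,y)$. Its value $*$ at $\varepsilon=0$ is the law of the graded group $G_\infty$. The $\delta_t$ are automorphisms of $G_\infty$, and $V_1$ generates its Lie algebra. For all these laws, Lebesgue measure is bi-invariant and the projection $\pi:\mathfrak g\to V_1$ is a homomorphism.

**The two norms.** Regard $p\in V_1^*$ as the function $p\circ\pi$. Then $p\mapsto[dp]$ identifies $V_1^*$ with $H^1(M;\mathbb R)$ [No]. Let a bar denote the Riemannian mean over $M$, and put
$$|p|_2^2=\inf_{\chi\in C^\infty(M)}\overline{|dp+d\chi|^2},\qquad |p|_\infty=\inf_{\chi\in C^\infty(M)}\max_M|dp+d\chi| .$$
The dual norms on $V_1$ are the *Albanese norm* and the *stable norm*, respectively. Each defines a left-invariant Carnot–Carathéodory distance on $G_\infty$. Let $B_{\rm Alb}$ be the open unit ball of the first distance, and $B(r)=\delta_rB(1)$ the open ball of radius $r$ of the second, both centred at $0$.

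**The limit operator.** Fix an Albanese-orthonormal basis $e_1,\dots,e_m$ of $V_1$, with dual basis $x_1,\dots,x_m$. Let $X_1,\dots,X_m$ be the corresponding left-invariant fields of $G_\infty$, and put $\nabla=(X_1,\dots,X_m)$. The Kohn Laplacian of the Albanese metric is $L=-\sum X_a^2$. It is hypoelliptic by Hörmander's theorem. For a bounded open set $\Omega$, put
$$\Lambda_k(\Omega)=\inf_{\substack{W\subset C_c^\infty(\Omega)\\ \dim W=k}}\ \max_{f\in W\setminus 0}\frac{\|\nabla f\|^2}{\|f\|^2},$$
where $\|\cdot\|$ is the norm of $L^2(dx)$. These are the Dirichlet eigenvalues of $L$ on $\Omega$ (see §4).

Let $B_g(\rho)\subset G$ be the Riemannian ball of radius $\rho$ about $0$, and let $\lambda_k(B_g(\rho))$ be its $k$-th Dirichlet eigenvalue.

> **Theorem** (Vernicos [V2, Theorems 1 and 3]).
> 1. For every $k\ge1$, $\ \lim_{\rho\to\infty}\rho^2\lambda_k(B_g(\rho))=\Lambda_k(B(1))$.
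> 2. $\Lambda_k(B(1))\le\Lambda_k(B_{\rm Alb})$. For $k=1$, equality holds if and only if the stable and Albanese norms coincide.
> 3. If $G$ is abelian or the three-dimensional Heisenberg group, then $\Lambda_k(B_{\rm Alb})$ does not depend on $g$.

By domain monotonicity, part 1 then holds for any choice of centre.

### Previous work

The only proof I know in this generality is that of [V2], which extends the torus case [V1]. It has five stages:

- measured Gromov–Hausdorff convergence of the rescaled balls;
- the Kuwae–Shioya theory of operators on varying Hilbert spaces [KS];
- asymptotic compactness, from a subelliptic Rellich theorem;
- compact convergence of resolvents, with the weak limit of the fluxes identified by Tartar's oscillating test functions;
- Bony's maximum principle [Bo], for the equality case.

Related homogenization theorems on fixed domains of Heisenberg and Carnot groups are in [BMT, DDMM].

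### What is new

The statement is Vernicos's. The proof is new, and uses none of these five stages. Its main point is Lemma 2: *left convolution in the limit group takes a function of given Riemannian energy to a function of no greater Albanese energy, up to an error $O(1/\rho)$.* This holds whether or not $G$ is graded. The comparison of eigenvalues therefore involves only smooth compactly supported functions, with no eigenfunctions, resolvents, weak limits or subsequences.

Several ingredients are classical: correctors [BLP], lower bounds by duality [JKO], the pseudo-Poincaré inequality [CS], and the logarithmic test function [Mo]. For comparison of spectra through smoothing maps, see for example [BIK].

Like [V2], we use Pansu's theorem on the shape of large balls ([P]; see also [Br]). Put $B_\varepsilon(r)=\delta_\varepsilon B_g(r/\varepsilon)$. The theorem says that, for $0<r<r'$ and all sufficiently small $\varepsilon$,
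$$B(r)\subset B_\varepsilon(r')\qquad\text{and}\qquad B_\varepsilon(r)\subset B(r').\tag{P}$$
For completeness, the appendix proves this too.

Part 1 is proved in §§2–3, and parts 2 and 3 in §4. Section 5 recovers the two remaining theorems of [V2].

## 2. Rescaling and averaging

Normalize $dx$ so that a fundamental domain of $\Gamma$ has measure $\operatorname{vol}(M)$. Then $d\mathrm{vol}_g=\sigma\,dx$, with $\sigma$ smooth, positive and periodic. For a periodic function $F$ and $0<\varepsilon\le1$, write $F^\varepsilon=F\circ\delta_{1/\varepsilon}$. Put
$$g_\varepsilon=\varepsilon^2\delta_{1/\varepsilon}^*g,\qquad d\mu_\varepsilon=\sigma^\varepsilon dx .$$
The measure $\mu_\varepsilon$ is a constant multiple of the volume of $g_\varepsilon$, and is uniformly comparable to $dx$.

We write $|\cdot|_\varepsilon$ and $\langle\cdot,\cdot\rangle_\varepsilon$ for the pointwise norm and product of $g_\varepsilon$. Their $L^2(\mu_\varepsilon)$ versions are $\|\cdot\|_\varepsilon$ and $(\cdot,\cdot)_\varepsilon$. Constants never depend on $\varepsilon$.

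The set $B_\varepsilon(r)$ is the $g_\varepsilon$-ball of radius $r$. The number
$$\lambda_k^\varepsilon:=\varepsilon^{-2}\lambda_k(B_g(1/\varepsilon))$$
is the $k$-th min–max value of $\|du\|_\varepsilon^2/\|u\|_\varepsilon^2$ on $C_c^\infty(B_\varepsilon(1))$. We must show that $\lambda_k^\varepsilon\to\Lambda_k(B(1))$.

**Differentials.** Complete $(e_a)$ to a basis of vectors $e_i\in V_{w_i}$, and let $X_i^\varepsilon$ be the corresponding $*_\varepsilon$-left-invariant fields. Their coefficients are polynomial in $(\varepsilon,x)$. The frame $\varepsilon^{w_i-1}X_i^\varepsilon$ has $g_\varepsilon$-Gram matrix $g(X_i^1,X_j^1)^\varepsilon$. Since $M$ is compact, we obtain:

**(F)** *The metric $g_\varepsilon$ is uniformly comparable to the $*_\varepsilon$-left-invariant metric with orthonormal frame $\varepsilon^{w_i-1}X_i^\varepsilon$.*

Consequently, for $f\in C_c^\infty(B(4))$,
$$|df|_\varepsilon\le C\|f\|_{C^1},\qquad \Big|df-\sum_{a\le m}(X_af)\,dx_a\Big|_\varepsilon\le C\varepsilon\|f\|_{C^1}.\tag{1}$$
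To check this, evaluate the forms on the frame, using $dx_a(X_i^\varepsilon)=\delta_{ai}$. The second form gives $X_i^\varepsilon f-X_if$ if $w_i=1$, and $\varepsilon^{w_i-1}X_i^\varepsilon f$ if $w_i\ge2$.

**Averaging.** For smooth periodic $F$ and $w\in C_c^\infty(\mathfrak g)$,
$$\Big|\int F^\varepsilon w\,d\mu_\varepsilon-\overline F\int w\,dx\Big|\le C_F\,\varepsilon\int|dw|_\varepsilon\,d\mu_\varepsilon .\tag{2}$$
Indeed, $F-\overline F/\sigma$ has integral zero on $M$, so it equals $d^*d\beta$ for some $\beta\in C^\infty(M)$. After rescaling and integrating by parts, the difference in (2) is $\varepsilon^2(d\beta^\varepsilon,dw)_\varepsilon$. Finally, $|d\beta^\varepsilon|_\varepsilon\le\varepsilon^{-1}\max|d\beta|$.

**Harmonic forms.** Let $\omega_a=dx_a+d\chi_a$, with $\chi_a\in C^\infty(M)$, be the harmonic form in the class of $dx_a$. Harmonic forms realize $|\cdot|_2$ and are orthogonal to exact forms, so
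$$\overline{\langle\omega_a,\omega_b\rangle}=\overline{\langle\omega_a,dx_b\rangle}=\delta_{ab}.\tag{3}$$
The rescaled forms $\omega_a^\varepsilon=dx_a+\varepsilon\,d\chi_a^\varepsilon=\varepsilon\,\delta_{1/\varepsilon}^*\omega_a$ are $g_\varepsilon$-coclosed. They satisfy
$$\langle\omega_a^\varepsilon,\omega_b^\varepsilon\rangle_\varepsilon=\langle\omega_a,\omega_b\rangle^\varepsilon,\qquad \langle\omega_a^\varepsilon,dx_b\rangle_\varepsilon=\langle\omega_a,dx_b\rangle^\varepsilon .$$
Write $\varphi\cdot\omega^\varepsilon=\sum\varphi_a\omega_a^\varepsilon$ and $N(u)=\|u\|_\varepsilon+\|du\|_\varepsilon$.

**Lemma 1.** *For $u\in C_c^\infty(B(4))$ and $\varphi\in C_c^\infty(B(4);\mathbb R^m)$:*

- (a) $\|u\|_\varepsilon^2=\|u\|^2+O(\varepsilon N(u)^2)$;
- (b) $\|\varphi\cdot\omega^\varepsilon\|_\varepsilon^2=\|\varphi\|^2+O(\varepsilon\|\varphi\|_{C^1}^2)$;
- (c) $(du,\varphi\cdot\omega^\varepsilon)_\varepsilon=(\nabla u,\varphi)+O(\varepsilon\|\varphi\|_{C^2}N(u))$.

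*Proof.* For (a), apply (2) with $F=1$ and $w=u^2$. For (b), apply it with $F=\langle\omega_a,\omega_b\rangle$ and $w=\varphi_a\varphi_b$, and use (3).

For (c), use first that $\omega_a^\varepsilon$ is coclosed, and then (1):
$$\begin{aligned}(du,\varphi\cdot\omega^\varepsilon)_\varepsilon&=-\sum_a\int u\,\langle\omega_a^\varepsilon,d\varphi_a\rangle_\varepsilon\,d\mu_\varepsilon\\&=-\sum_{a,b}\int\langle\omega_a,dx_b\rangle^\varepsilon\,u\,X_b\varphi_a\,d\mu_\varepsilon+O(\varepsilon\|\varphi\|_{C^1}\|u\|_\varepsilon).\end{aligned}$$
Apply (2) and (3) with $w=uX_b\varphi_a$. Up to the stated error, the result is $-\sum_a\int u\,X_a\varphi_a\,dx=(\nabla u,\varphi)$. ∎

## 3. Convergence of the eigenvalues

### The upper bound

Fix a $k$-dimensional space $W\subset C_c^\infty(B(1))$. For $f\in W$ put
$$Jf=f+\varepsilon\sum_a\chi_a^\varepsilon\,X_af .$$
By (P), $JW\subset C_c^\infty(B_\varepsilon(1))$ for small $\varepsilon$. By (1), $|d(Jf)-\nabla f\cdot\omega^\varepsilon|_\varepsilon=O(\varepsilon)$. Lemma 1(a,b) then gives
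$$\|Jf\|_\varepsilon^2=\|f\|^2+O(\varepsilon),\qquad\|d(Jf)\|_\varepsilon^2=\|\nabla f\|^2+O(\varepsilon),$$
uniformly on the unit sphere of $W$. Thus $JW$ is $k$-dimensional for small $\varepsilon$. Applying min–max and taking the infimum over $W$, we get
$$\limsup_{\varepsilon\to0}\lambda_k^\varepsilon\le\Lambda_k(B(1)).\tag{4}$$

### The lower bound

Let $\kappa\in C_c^\infty(B(1))$ be an even probability density. Define the left convolution in $G_\infty$ by
$$Su(x)=\int\kappa(h)\,u(h*x)\,dh=\int\kappa(y*(-x))\,u(y)\,dy .$$
The first formula shows that $S$ is a self-adjoint contraction of $L^2(dx)$. It also shows that $S$ commutes with the left-invariant operator $\nabla$.

**Lemma 2.** *For $u\in C_c^\infty(B(2))$,*
$$\|\nabla Su\|^2\le\|du\|_\varepsilon^2+C_\kappa\,\varepsilon N(u)^2 .$$

*Proof.* Take $\varphi=S^2\nabla u=\nabla S^2u$, which is supported in $B(4)$. Then
$$(\nabla u,\varphi)=\|\nabla Su\|^2,\qquad\|\varphi\|\le\|\nabla Su\| .$$
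Since $S$ has a smooth kernel, $\|\varphi\|_{C^2}\le C_\kappa\|u\|$. Expand $\|du-\varphi\cdot\omega^\varepsilon\|_\varepsilon^2\ge0$ and use Lemma 1(b,c):
$$\|du\|_\varepsilon^2\ \ge\ 2(\nabla u,\varphi)-\|\varphi\|^2-C_\kappa\varepsilon N(u)^2\ \ge\ \|\nabla Su\|^2-C_\kappa\varepsilon N(u)^2 .\qquad∎$$

It remains to see that $S$ loses little $L^2$ norm.

**Lemma 3.** *Let $\eta>0$. If $\kappa$ is supported close enough to $0$, then for all small $\varepsilon$ and all $u\in C_c^\infty(B(2))$,*
$$\|Su-u\|\le\eta N(u).$$

*Proof.* Fix $r\in(0,1)$ and a probability density $\psi\in C_c^\infty(B(r))$. Consider the right average
$$Ru(x)=\int\psi(z)\,u(x*_\varepsilon z)\,dz=\int\psi((-x)*_\varepsilon y)\,u(y)\,dy .$$
By (P), for small $\varepsilon$ every $z\in B(r)$ is the endpoint of a path $c:[0,1]\to\mathfrak g$ from $0$ of $g_\varepsilon$-speed at most $2r$. By (F), its left translates have speed at most $Cr$. Hence
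$$|u(x*_\varepsilon z)-u(x)|\le Cr\int_0^1|du|_\varepsilon\big(x*_\varepsilon c(t)\big)\,dt .$$
Take $L^2(dx)$ norms, use the right invariance of $dx$, and average over $z$. This gives
$$\|Ru-u\|\le Cr\|du\|_\varepsilon .\tag{5}$$

By the second formula for $R$, the function $Ru$ is supported in a fixed compact set and has Euclidean Lipschitz constant at most $C_\psi\|u\|$. So $\|Ru(h*\cdot)-Ru\|\le C_\psi|h|\,\|u\|$ for $h$ of Euclidean norm $|h|\le1$. If $\kappa$ is supported in $\{|h|\le\tau\}$ with $\tau\le1$, it follows that
$$\|Su-u\|\le2\|Ru-u\|+\|SRu-Ru\|\le(Cr+C_\psi\tau)N(u).$$
Choose first $r$, then $\tau$. ∎

Now fix a small $\eta>0$, and fix $\kappa$ as in Lemma 3 with support in $B(\eta)$. Choose a $k$-dimensional space $W_\varepsilon\subset C_c^\infty(B_\varepsilon(1))$ on which
$$\|du\|_\varepsilon^2\le(\lambda_k^\varepsilon+\varepsilon)\|u\|_\varepsilon^2 .$$
For small $\varepsilon$, (P) gives $B_\varepsilon(1)\subset B(1+\eta)$, so $SW_\varepsilon\subset C_c^\infty(B(1+2\eta))$.

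Let $u\in W_\varepsilon$ with $\|u\|_\varepsilon=1$. By (4), $N(u)\le C_k$ for small $\varepsilon$, with $C_k$ independent of $\eta$. Lemmas 1(a), 2 and 3 give, uniformly in $u$,
$$\|Su\|\ge1-C_k\eta-O(\varepsilon),\qquad\|\nabla Su\|^2\le\lambda_k^\varepsilon+O_\kappa(\varepsilon).$$
If $C_k\eta<1$, then $SW_\varepsilon$ is $k$-dimensional for small $\varepsilon$. Dilation and min–max give
$$\frac{\Lambda_k(B(1))}{(1+2\eta)^2}=\Lambda_k(B(1+2\eta))\le\frac{\liminf_{\varepsilon\to0}\lambda_k^\varepsilon}{(1-C_k\eta)^2}.$$
Let $\eta\to0$. Together with (4), this proves part 1. ∎

## 4. The sharp bound and its equality case

For bounded open $\Omega$, let $H(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|f\|+\|\nabla f\|$. The proof of (5), with $\varepsilon=0$ and horizontal paths, gives $\|Rf-f\|\le Cr\|\nabla f\|$. The operator $R:L^2(\Omega)\to L^2$ is Hilbert–Schmidt. So the inclusion $H(\Omega)\to L^2$ is a norm limit of compact operators, and is compact. Hence the Dirichlet spectrum of $L$ is discrete and consists of the $\Lambda_k(\Omega)$.

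**Proof of part 2.** Since $|p|_2\le|p|_\infty$, the stable norm is at most the Albanese norm. Thus $B_{\rm Alb}\subset B(1)$, which gives the inequality. If the norms coincide, equality is clear.

Suppose that $\Lambda_1(B(1))=\Lambda_1(B_{\rm Alb})=\Lambda$. Take a minimizer $u\in H(B_{\rm Alb})$ of the Rayleigh quotient. Replacing $u$ by $|u|$, assume $u\ge0$. Extended by zero, $u$ also minimizes in $H(B(1))$. Therefore
$$(\nabla u,\nabla v)=\Lambda\,(u,v)\ge0\qquad\text{for }0\le v\in H(B(1)).$$
Let $\zeta\in C_c^\infty(B(1))$ and $0<t<1/e$. Take $v=\zeta^2/(u+t)$ and put $\ell_t=\log(1+u/t)$. The inequality becomes $\|\zeta\nabla\ell_t\|^2\le2(\zeta\nabla\ell_t,\nabla\zeta)$, so
$$\|\zeta\nabla\ell_t\|\le2\|\nabla\zeta\| .$$
As $t\to0$, the functions $\ell_t/\log(1/t)$ tend to $\mathbf 1_{\{u>0\}}$ and are dominated by $1+u$. Their horizontal gradients tend to $0$ in $L^2_{\rm loc}(B(1))$.

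So the $X_a$ annihilate the distribution $\mathbf 1_{\{u>0\}}$ on $B(1)$. Their iterated brackets do too, and together these fields span every tangent space. Since $B(1)$ is connected and $u\ne0$, we get $u>0$ almost everywhere on $B(1)$.

Hence $B(1)\setminus B_{\rm Alb}$ is a null set, and $B(1)$ lies in the closure of $B_{\rm Alb}$. The projection $\pi$ maps these two balls onto the open unit balls of the two norms. So the norms coincide. ∎

**Proof of part 3.** In these cases every $A\in GL(V_1)$ extends to an automorphism of $G_\infty$. In the Heisenberg case it acts on $V_2$ by $\det A$. Any two Euclidean norms on $V_1$ are thus related by an automorphism. This automorphism matches their balls and multiplies $dx$ by a constant, so it preserves the Rayleigh quotients. ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

**Equality for higher eigenvalues.** Suppose that equality holds in part 2 for some $k$. The span of the first $k$ eigenfunctions of $B_{\rm Alb}$ contains a function $u\neq0$ orthogonal to the first $k-1$ eigenfunctions of $B(1)$. By min–max, $u$ is an eigenfunction on $B(1)$. For analytic bracket-generating fields, a solution of $Lu=\Lambda u$ on a connected open set that vanishes near a point vanishes identically [Bo, §4]. So again $B(1)$ lies in the closure of $B_{\rm Alb}$, and the norms coincide.

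**Asymptotic volume** [V2, Theorem 4]. Let $Q=\sum j\dim V_j$, so that $|B(r)|=r^Q|B(1)|$. By (P) and (2) with $F=1$,
$$\varepsilon^Q\operatorname{vol}_gB_g(1/\varepsilon)=\mu_\varepsilon(B_\varepsilon(1))\longrightarrow|B(1)|\ \ge\ |B_{\rm Alb}| .$$
Equality makes $B(1)\setminus B_{\rm Alb}$ null, so it forces the norms to coincide.

**Pseudo-left-invariant metrics** [V2, Theorem 2]. Here we follow the idea of [V2]; see also [NV].

First, the norms coincide exactly when every harmonic $1$-form has constant length. Sufficiency is clear. Conversely, let $\omega$ be the harmonic form in the class of $dp$. Choose forms $\alpha_j$ in that class with $\max|\alpha_j|\to|p|_2$. Then $\overline{|\alpha_j-\omega|^2}=\overline{|\alpha_j|^2}-|p|_2^2\to0$, so $|\omega|\le|p|_2$ everywhere. Since $\overline{|\omega|^2}=|p|_2^2$, the length is constant.

Now let $G$ be two-step with one-dimensional centre, so that $\dim M=m+1$. The metric is *pseudo-left-invariant* if it has an orthonormal coframe $(\alpha_1,\dots,\alpha_m,\vartheta)$ with two properties:

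- the $\alpha_a$ are the pull-back of a parallel orthonormal coframe under a submersion onto a flat $m$-torus;
- $d\vartheta$ is the pull-back of a closed form under the same submersion.

Take any orthonormal coframe with the $\alpha_a$ closed, and let $Z$ be the vector field dual to $\vartheta$. Then $d{\star}\alpha_a=\pm\, d\vartheta\wedge\bigwedge_{b\ne a}\alpha_b$. So all the $\alpha_a$ are harmonic if and only if $\iota_Zd\vartheta=0$.

For a pseudo-left-invariant metric, the $\alpha_a$ are therefore a pointwise orthonormal basis of the harmonic forms, and the norms coincide. Conversely, if the norms coincide, the $\omega_a$ are pointwise orthonormal. Since $M$ is orientable, we can complete them to an orthonormal coframe by a form $\vartheta$. The Albanese map $\sum(x_a+\chi_a)e_a:M\to V_1/\pi(\Gamma)$ is a submersion. It is onto on fundamental groups, so its fibres are connected. The closed form $d\vartheta$ satisfies $\iota_Zd\vartheta=0$, so it is the pull-back of a closed form. Thus $g$ is pseudo-left-invariant.

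## Appendix. Proof of Pansu's inclusions (P)

By scaling, it suffices to show that $B(1-2\eta)\subset B_\varepsilon(1)\subset B(1+\eta)$ for each $\eta\in(0,\frac12)$ and all small $\varepsilon$. We use Chow's theorem, that the Carnot–Carathéodory distance induces the usual topology.

**The outer inclusion.** Let $c_\varepsilon:[0,1]\to\mathfrak g$ be paths from $0$ of $g_\varepsilon$-speed at most $1$. By (F),
$$c_\varepsilon'=\sum_i\varepsilon^{w_i-1}b_{i,\varepsilon}X_i^\varepsilon(c_\varepsilon),\qquad|b_{i,\varepsilon}|\le C .$$
The $V_j$-component of $X_i^\varepsilon(x)$ involves only the components of $x$ in $V_1,\dots,V_{j-1}$. By induction on $j$, the paths are uniformly Lipschitz. Along a subsequence of any sequence $\varepsilon\to0$, the paths converge uniformly and the $b_{i,\varepsilon}$ converge weakly in $L^2$. The limit path satisfies $c'=\sum_{a\le m}b_aX_a(c)$, so it is horizontal.

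For $p\in V_1^*$ and $\chi\in C^\infty(M)$, the function $p+\varepsilon\chi^\varepsilon$ is $g_\varepsilon$-Lipschitz with constant $\max|dp+d\chi|$. Hence $p\circ c$ is $|p|_\infty$-Lipschitz for every $p$, so $c$ has stable length at most $1$. Thus $c(1)$ lies in the open set $B(1+\eta)$, which proves the inclusion.

**The inner inclusion.** Write $l(x)=d_g(0,x)$. We first show that the stable unit ball of $V_1$ lies in the closed convex hull of the symmetric set $\{\pi(\gamma)/l(\gamma):0\ne\gamma\in\Gamma\}$. By Hahn–Banach, it suffices to show that $|p|_\infty\le1$ whenever $|p(\gamma)|\le l(\gamma)$ on $\Gamma$. For such $p$, the function
$$F(x)=\inf_{\gamma\in\Gamma}\big(p(\gamma)+d_g(\gamma,x)\big)$$
is finite and $1$-Lipschitz, and $F-p$ is periodic. Mollifying $F-p$ on $M$ gives $|p|_\infty\le1$.

Now approximate horizontal paths by polygonal ones and apply the Lie–Trotter formula. It follows that the products
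$$y=(t_1\pi(\gamma_1))*\dots*(t_q\pi(\gamma_q)),\qquad\gamma_i\in\Gamma,\quad t_i\ge0,\quad\sum t_i\,l(\gamma_i)\le1,$$
approximate every point of the closure of $B(1)$. For such a product put
$$\gamma_{y,\varepsilon}=\gamma_1^{\lfloor t_1/\varepsilon\rfloor}\cdots\gamma_q^{\lfloor t_q/\varepsilon\rfloor}\in\Gamma .$$
Then $l(\gamma_{y,\varepsilon})\le1/\varepsilon$ and $\delta_\varepsilon\gamma_{y,\varepsilon}\to y$.

By compactness, finitely many sets $y*B(\eta/2)$ cover $B(1)$. Since $*_\varepsilon\to*$ locally uniformly, the corresponding sets $(\delta_\varepsilon\gamma_{y,\varepsilon})*_\varepsilon B(\eta)$ cover $B(1)$ for small $\varepsilon$. Equivalently, the sets $\gamma_{y,\varepsilon}\cdot B(\eta/\varepsilon)$ cover $B(1/\varepsilon)$.

So $D(\rho)=\sup_{B(\rho)}l$ satisfies $D(\rho)\le\rho+D(\eta\rho)$ for all large $\rho$. Iterating gives $D(\rho)\le\rho/(1-\eta)+C_\eta$. Therefore $D((1-2\eta)/\varepsilon)<1/\varepsilon$ for small $\varepsilon$, which is the inner inclusion. ∎

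## References

- **[BLP]** A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
- **[BMT]** M. Biroli, U. Mosco, N. Tchou, Homogenization for degenerate operators with periodical coefficients with respect to the Heisenberg group, *C. R. Acad. Sci. Paris* 322 (1996), 439–444.
- **[Bo]** J.-M. Bony, Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés, *Ann. Inst. Fourier* 19 (1969), 277–304.
- **[Br]** E. Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, arXiv:0704.0095.
- **[BIK]** D. Burago, S. Ivanov, Y. Kurylev, A graph discretization of the Laplace–Beltrami operator, *J. Spectr. Theory* 4 (2014).
- **[CS]** T. Coulhon, L. Saloff-Coste, Isopérimétrie pour les groupes et les variétés, *Rev. Mat. Iberoamericana* 9 (1993).
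- **[DDMM]** N. Dirr, F. Dragoni, P. Mannucci, C. Marchi, Γ-convergence and homogenisation for a class of degenerate functionals, arXiv:1906.11692.
- **[JKO]** V. Jikov, S. Kozlov, O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
- **[KS]** K. Kuwae, T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, *Comm. Anal. Geom.* 11 (2003).
- **[Mo]** J. Moser, On Harnack's theorem for elliptic differential equations, *Comm. Pure Appl. Math.* 14 (1961).
- **[NV]** P.-A. Nagy, C. Vernicos, The length of harmonic forms on a compact Riemannian manifold, arXiv:math/0301369.
- **[No]** K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, *Ann. of Math.* 59 (1954), 531–538.
- **[P]** P. Pansu, Croissance des boules et des géodésiques fermées dans les nilvariétés, *Ergodic Theory Dynam. Systems* 3 (1983), 415–445.
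- **[V1]** C. Vernicos, The macroscopic sound of tori, *Pacific J. Math.* 213 (2004); arXiv:math/0202300.
- **[V2]** C. Vernicos, The macroscopic spectrum of nilmanifolds with an emphasis on the Heisenberg groups, *Comment. Math. Helv.* 80 (2005), 293–315. Theorem numbers and the description of the proof refer to arXiv:math/0210393 (October 2002).
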